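\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{Wilf's conjecture on flag faces of the Kunz polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factorizations of the Ap\'ery elements of a numerical semigroup can be arranged in a staircase. We prove Wilf's conjecture, and determine when equality holds, whenever each corner of some staircase involves at most two generators. There is no restriction on the multiplicity, embedding dimension, type or conductor, and there is no exceptional set. More generally, we bound the possible failure of Wilf's inequality in terms of the number of generators in a corner. We also exhibit Ap\'ery posets on which the Wilf game cannot be won, although every semigroup with such a poset satisfies the conjecture.
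\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is a cofinite additive submonoid $S$ of $\ZZ_{\ge 0}$. We assume throughout that $S \ne \ZZ_{\ge 0}$, and use the following invariants:
\begin{itemize}
\item the \emph{multiplicity} $m$, the least positive element of $S$;
\item the \emph{embedding dimension} $e$, the number of minimal generators of $S$;
\item the \emph{conductor} $c$, one more than the largest integer outside $S$; and
\item the number $n$ of elements of $S$ below $c$.
\end{itemize}

\begin{conj}[Wilf \cite{wilf}]\label{conj:wilf}
Every numerical semigroup satisfies $c \le en$.
\end{conj}

The semigroups of multiplicity $m$ are the integer points of the Kunz polyhedron. Bruns, Garc\'ia-S\'anchez, O'Neill and Wilburne \cite{bgow} verified the conjecture for $m \le 18$ by treating this polyhedron one face at a time. They proposed two ways to go further. First, they conjectured that the linear system describing the counterexamples on a face never has a rational solution. Second, they introduced a game on the Ap\'ery poset of a face, in which winning plays certify Wilf's inequality there.

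Our aim is to give a certificate that works on whole faces in every multiplicity. It is read from a \emph{staircase}, a choice of one factorization for each Ap\'ery element that is closed under deleting summands. The minimal factorizations left out are its \emph{corners}. The \emph{width} $\rho(S)$ is the least $\rho$ such that, in some staircase, each corner involves at most $\rho$ distinct generators. We call $S$ \emph{flag} if $\rho(S) \le 2$, by analogy with simplicial complexes. These notions depend only on the Ap\'ery poset.

We obtain the following results.

\begin{itemize}
\item
Every numerical semigroup satisfies
\[
c \le en + \max(\rho(S) - 2,\, 0)\,(m - e)
\]
(Corollary~\ref{c:all}). In particular, Wilf's conjecture holds for all flag semigroups. On a flag face with $e \ge 4$ the inequality extends to real points, as predicted in~\cite{bgow} (Theorem~\ref{t:main}).

\item
A flag semigroup has $c = en$ if and only if $e = 2$ or $S = \<m, qm+1, \dots, qm+m-1\>$ for some $q \ge 1$ (Theorem~\ref{t:equality}). This answers a question of Moscariello and Sammartano \cite[Question~8]{ms} for flag semigroups.

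\item
There are infinitely many flag faces on which the Wilf game cannot be won (Corollary~\ref{c:game}). So the game cannot prove Wilf's conjecture, and an unwinnable poset need not lead to a counterexample.
\end{itemize}

We do not settle Conjecture~\ref{conj:wilf}: for semigroups of width at least three, our inequality has an error term.

\section{Earlier work on Wilf's conjecture}
\label{sec:background}

The \emph{Ap\'ery set} of $S$ is $\Ap(S;m) = \{w \in S : w - m \notin S\}$. It consists of the least element of $S$ in each class modulo $m$, and its largest element is $c + m - 1$. The \emph{Ap\'ery poset} orders the nonzero classes by declaring $i \preceq j$ when the difference of the corresponding Ap\'ery elements lies in $S$. Its minimal elements correspond to the minimal generators other than $m$, and the number of its maximal elements is the \emph{type} $t$. The \emph{genus} is $g = c - n$.

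Wilf's inequality is known in each of the following cases.
\begin{itemize}
\item $t < e$, which includes $e \le 3$ \cite{fgh}.
\item $c \le 3m$ \cite{e-mac}, or $m \le 3e$ \cite{e-graph}.
\item $m \le 18$ \cite{bgow}, $m = 19$ \cite{ks}, or $g \le 100$ \cite{def}.
\item At most four minimal generators are less than $c$ \cite[Theorem~A]{svoray}.
\end{itemize}
Svoray \cite{svoray} also showed that there are only finitely many counterexamples. His bound $(c+m-1)/m < 2^{10^{127}}$ is far beyond enumeration, so it does not exclude counterexamples from a class such as the one considered here.

Staircases were brought to the problem by Zhai \cite{zhai}, who used them to prove
\begin{equation}\label{eq:zhai}
c \le en + \tfrac12 (e-2)(m-1)
\end{equation}
for every numerical semigroup. Their shapes are studied further in \cite{hrw,svoray}.

Regarding equality, we use the following facts.
\begin{enumerate}[(E1)]
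\item If $e = 2$, then $c = en$. If $e = 3 < m$, then $c < en$. If $e = m$, then $c = en$ exactly when $S$ is generated by $m, qm+1, \dots, qm+m-1$ for some $q \ge 1$ \cite[Lemmas~2.1 and~2.5]{svoray}.
\item If $2 < e < m \le 15$, then $c \ne en$. This was verified by computer \cite[Remark~4.7]{bgow}.
\end{enumerate}

\section{Staircases and faces of the Kunz polyhedron}
\label{sec:kunz}

In this section we define staircases, and reduce Wilf's inequality to an estimate on the boundary of a staircase (Proposition~\ref{p:reflection}). We write $[\,\cdot\,]$ for the indicator of a condition.

The \emph{Kunz polyhedron} $P_m \subset \RR^{m-1}$ is defined by $x_i \ge 1$ for all $i$, together with
\begin{equation}\label{eq:kunz}
x_i + x_j + [i + j > m] \ge x_{i+j} \qquad (1 \le i, j \le m-1,\ i + j \ne m),
\end{equation}
where subscripts are read modulo $m$. The semigroup with Ap\'ery elements $0$ and $mx_i + i$ corresponds to the integer point $x$, and every integer point of $P_m$ arises this way \cite[Definition~3.1]{bgow}. For such a point, \eqref{eq:kunz} is an equality exactly when $i \preceq i + j$. We let $F(S)$ denote the face of $P_m$ cut out by the equalities in~\eqref{eq:kunz} that hold for $S$.

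Put $d = e - 1$, and let $m, p_1, \dots, p_d$ be the minimal generators of $S$. Order $\ZZ_{\ge 0}^d$ coordinatewise, and let $\eps_1, \dots, \eps_d$ be the unit vectors. For $a \in \ZZ_{\ge 0}^d$, set
\[
w(a) = a_1p_1 + \dots + a_dp_d, \qquad \supp a = \{i : a_i > 0\}, \qquad s(a) = |\supp a|.
\]

\begin{defn}\label{d:staircase}
A \emph{staircase} of $S$ is a downward closed set $A \subset \ZZ_{\ge 0}^d$ that $w$ maps bijectively onto $\Ap(S;m)$. A \emph{corner} of $A$ is a minimal element of $\ZZ_{\ge 0}^d \setminus A$. The \emph{width} of $A$ is the maximum of $s(z)$ over its corners $z$, and $\rho(S)$ is the least width of a staircase of $S$. We say $S$ and $F(S)$ are \emph{flag} if $\rho(S) \le 2$.
\end{defn}

Staircases exist: one may take the lexicographically least factorization of each Ap\'ery element \cite{zhai}. Every staircase contains $0$ and all the $\eps_i$. Whether $w(a) + p_i$ is an Ap\'ery element, for $a \in A$, is recorded in the Ap\'ery poset. By induction on $\sum_i a_i$, semigroups with the same Ap\'ery poset therefore have the same staircases, once their generators are matched by residue.

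\begin{remark}\label{r:groebner}
Write $\Bbbk[S]/(T^m) = \Bbbk[X_1, \dots, X_d]/I$, where $X_i \mapsto T^{p_i}$. For any term order, the standard monomials of $I$ form a staircase, whose corners are the minimal generators of the initial ideal. Thus $S$ is flag whenever $I$ has a Gr\"obner basis with leading terms of the form $X_i^uX_j^v$. A quadratic Gr\"obner basis is a special case.
\end{remark}

\begin{example}\label{e:digits}
Fix $b, k \ge 2$ and put $m = b^k$. Let $x_i$ be the number of nonzero digits of $i$ in base $b$. Adding a number with one nonzero digit turns at most one zero digit into a nonzero digit. So the number of nonzero digits is subadditive, and $x \in P_m$. The corresponding semigroup $S_{b,k}$ is minimally generated by $m$ and the numbers $m + ub^l$ with $1 \le u < b$ and $0 \le l < k$.

The base $b$ expansions form a staircase. Each of its corners is a sum of two unit vectors with the same $l$, so $S_{b,k}$ is flag. Here
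\[
e = k(b-1) + 1, \qquad c = km, \qquad t \ge (b-1)^k,
\]
the last because a class with no zero digit is maximal in the Ap\'ery poset. For $b \ge 3$ and $k \ge 4$, none of the cases listed in Section~\ref{sec:background} contains $S_{b,k}$.
\end{example}

For the rest of this section, fix a staircase $A$ of $S$, a real point $x \in F(S)$, and an index $f \in \{1, \dots, m-1\}$ such that
\begin{equation}\label{eq:order}
x_i + [i > f] \le x_f \qquad (1 \le i \le m - 1).
\end{equation}
At an integer point, \eqref{eq:order} says that $mx_f + f$ is the largest Ap\'ery element. Define
\[
c(x) = mx_f + f - m + 1, \qquad g(x) = x_1 + \dots + x_{m-1}, \qquad n(x) = c(x) - g(x).
\]
At an integer point these are the invariants $c$, $g$ and $n$ of its semigroup.

Set $x_0 = 0$. For $a \in A$, let $\bar a \in \{0, \dots, m-1\}$ be the residue of $w(a)$, and put
\[
x(a) = x_{\bar a}, \qquad \ell(a) = x_f - x(a) - [\bar a > f].
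\]
At an integer point, $\ell(a)$ counts the semigroup elements below the conductor in the class $\bar a$. In general $\ell(a) \ge 0$, and since $a \mapsto \bar a$ is a bijection,
\begin{equation}\label{eq:sums}
\sum_{a \in A} x(a) = g(x), \qquad \sum_{a \in A} \ell(a) = n(x).
\end{equation}

\begin{lemma}\label{l:carry}
If $a$, $b$ and $a + b$ lie in $A$, then
\[
x(a + b) \le x(a) + x(b) + 1 \qquad \text{and} \qquad \ell(a) \ge \ell(a + b) + x(b).
\]
In particular, $\ell(a) \ge \ell(a + \eps_j) + 1$ whenever $a + \eps_j \in A$.
\end{lemma}

\begin{proof}
Let $\kappa = [\bar a + \bar b \ge m]$. Since $w(a)$, $w(b)$ and their sum are Ap\'ery elements and $x \in F(S)$, we have $x(a+b) = x(a) + x(b) + \kappa$. This gives the first inequality, and also
\[
\ell(a) - \ell(a+b) = x(b) + \kappa + [\,\overline{a+b} > f\,] - [\bar a > f].
\]
If $\bar a > f$, then either $\kappa = 1$ or $\overline{a+b} \ge \bar a > f$. So the right side is at least $x(b)$. Finally, $x(\eps_j) \ge 1$ because $x \in P_m$.
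\end{proof}

Call $y \in A$ an \emph{$i$-top} if $y + \eps_i \notin A$. Each $a \in A$ agrees outside coordinate $i$ with a unique $i$-top, which we denote by $\tau_i(a)$. Let
\[
B = \sum_{a \in A} \sum_{i=1}^d \ell(\tau_i(a)).
\]
The next estimate is Zhai's argument, with the carries modulo $m$ kept track of. For integer points, an exact identity of this kind appears in \cite[(4.8)]{svoray}. We include a proof that covers real points.

\begin{prop}\label{p:reflection}
We have
\[
e\,n(x) - c(x) \ \ge\ B - \sum_{a \in A \setminus \{0\}} (s(a) - 1).
\]
\end{prop}

\begin{proof}
The map $a \mapsto \tau_i(a) - a_i\eps_i$ reverses each line of $A$ in direction $i$, so it permutes $A$. By Lemma~\ref{l:carry} and~\eqref{eq:sums},
\[
n(x) = \sum_{a \in A} \ell\bigl(\tau_i(a) - a_i\eps_i\bigr) \ge \sum_{a \in A} \bigl( \ell(\tau_i(a)) + x(a_i\eps_i) \bigr).
\]
For $a \ne 0$, applying the first inequality of the lemma $s(a) - 1$ times gives
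\[
\sum_{i=1}^d x(a_i\eps_i) \ge x(a) - (s(a) - 1).
\]
Summing the first display over $i$, we obtain $d\,n(x) \ge B + g(x) - \sum_{a \ne 0}(s(a) - 1)$. This is the claim, as $e\,n(x) - c(x) = d\,n(x) - g(x)$.
\end{proof}

\section{Verifying Wilf's conjecture on flag faces}
\label{sec:main}

We now bound $B$ from below. The idea is that a corner which blocks a line continues to block it when the line is moved down in a direction the corner does not involve. Each such step raises $\ell$ at the top of the line. If corners involve few generators, there are enough of these directions to pay for the carries in Proposition~\ref{p:reflection}.

\begin{thm}\label{t:main}
Suppose $S$ has a staircase $A$ of width at most $\rho$, where $2 \le \rho \le e - 2$. For every real point $x \in F(S)$ and every $f$ satisfying~\eqref{eq:order},
\[
c(x) \le e\,n(x) + (\rho - 2)\,\bigl|\{a \in A : s(a) \ge 2\}\bigr|.
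\]
In particular, if $S$ is flag and $e \ge 4$, then $c(x) \le e\,n(x)$.
\end{thm}

Fix a total order on the corners of $A$. For each corner $z$, choose a set $J(z)$ of exactly $\rho$ indices containing $\supp z$. If $y$ is an $i$-top, some corner lies below $y + \eps_i$. We assign $y$ to the first such corner. The \emph{wall} $U(i,z)$ is the set of $i$-tops assigned to $z$, so for each $i$ the walls partition the $i$-tops.

\begin{lemma}\label{l:wall}
Let $U = U(i,z)$ be a nonempty wall.
\begin{enumerate}[(a)]
\item Every $y \in U$ has $y_i + 1 = z_i$. In particular, $i \in J(z)$.
\item For every $j \notin J(z)$,
\[
\sum_{y \in U} \ell(y) \ge \sum_{y \in U} y_j.
\]
If equality holds, then $y + \eps_j \in U$ for every $y \in U$ with $\ell(y) > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z \le y + \eps_i$, but $z \not\le y$ since $y \in A$. This proves~(a).

For~(b), let $y \in U$ with $y_j > 0$, and put $y' = y - \eps_j \in A$. Since $z_j = 0$, we still have $z \le y' + \eps_i$, so $y'$ is an $i$-top. Every corner below $y' + \eps_i$ is also below $y + \eps_i$, so $z$ is the first of them. Hence $y' \in U$.

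It follows that $U$ is a disjoint union of maximal segments $v, v + \eps_j, \dots, v + h\eps_j$ with $v_j = 0$. On such a segment, Lemma~\ref{l:carry} gives $\ell(v + u\eps_j) \ge \ell(v + h\eps_j) + h - u$. Therefore
\[
\sum_{u=0}^h \ell(v + u\eps_j) \ge (h+1)\,\ell(v + h\eps_j) + \sum_{u=0}^h u.
\]
Adding over the segments proves the inequality. Equality forces $\ell$ to vanish at the last point of each segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $a \in A$, write $J(a,i) = J(z)$, where $\tau_i(a) \in U(i,z)$. By Lemma~\ref{l:wall}(a), each $y \in U(i,z)$ equals $\tau_i(a)$ for exactly $z_i$ points $a$. These points satisfy $a_j = y_j$ for $j \ne i$. Average Lemma~\ref{l:wall}(b) over the $d - \rho \ge 1$ indices $j \notin J(z)$, multiply by $z_i$, and add over all walls. This gives
\begin{equation}\label{eq:walls}
B \ge \sum_{a \in A} D(a), \qquad \text{where} \qquad D(a) = \frac{1}{d - \rho} \sum_{i=1}^d \ \sum_{j \notin J(a,i)} a_j.
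\end{equation}

Fix $a \in A$ and let $s = s(a)$. The set $J(a,i)$ has $\rho$ elements, one of which is $i$. So
\begin{equation}\label{eq:count}
\sum_{j \notin J(a,i)} a_j \ge s - \rho + [a_i = 0].
\end{equation}
Exactly $d - s$ coordinates of $a$ vanish, whence
\begin{equation}\label{eq:supply}
D(a) \ge \frac{d(s - \rho) + d - s}{d - \rho} = s - \rho + 1 + \frac{(\rho - 1)(s - \rho)}{d - \rho}.
\end{equation}
Thus $D(a) \ge (s - 1) - (\rho - 2)$ when $s \ge \rho$. The same holds when $s < \rho$, because $D(a) \ge 0$. When $s = 1$ we even have $D(a) \ge s - 1$. Combining these bounds with~\eqref{eq:walls} and Proposition~\ref{p:reflection} finishes the proof.
\end{proof}

\begin{example}\label{e:small}
The semigroup generated by $9, 10, 12, 13$ has $c = 18$ and staircase
\[
A = \{0,\ \eps_1,\ \eps_2,\ \eps_3,\ 2\eps_1,\ 2\eps_2,\ 2\eps_3,\ \eps_1 + \eps_3,\ \eps_2 + \eps_3\}.
\]
Since $\eps_1 + \eps_2$ is a corner, no corner involves all three generators. The only tops with $\ell > 0$ are the $2$-top $\eps_1$ and the $1$-top $\eps_2$, and $B = 2$. Their walls are $\{\eps_1, \eps_1 + \eps_3\}$ and $\{\eps_2, \eps_2 + \eps_3\}$. Each pays for one of the two points with $s(a) = 2$.
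\end{example}

\begin{remark}\label{r:regions}
Algorithm~4.1 of \cite{bgow} tests, on each face and for each $f$, the region where $mx_f + f$ is maximal and $c(x) > e\,n(x)$. Maximality is imposed in the rounded form~\eqref{eq:order}; see \cite[Example~4.2]{bgow}. Conjecture~4.4 of that paper asserts that all these regions are empty. Theorem~\ref{t:main} shows that on a flag face with $e \ge 4$ they contain no real point of $P_m$, for any $m$. Such faces can be skipped without solving a linear program.
\end{remark}

\begin{cor}\label{c:all}
Every numerical semigroup satisfies
\[
c \le en + \max(\rho(S) - 2,\, 0)\,(m - e).
\]
In particular, every flag numerical semigroup satisfies Wilf's conjecture.
\end{cor}

\begin{proof}
By \cite{fgh} we may assume $e \ge 4$. Let $\rho = \max(\rho(S), 2)$. The $e$ points $0, \eps_1, \dots, \eps_d$ of a staircase have $s(a) \le 1$, so Theorem~\ref{t:main} gives the claim when $\rho \le e - 2$. This includes the flag case.

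There remains $\rho = e - 1$, where earlier results suffice. By Section~\ref{sec:background} we may assume $e \ge 5$, $m \ge 19$ and $m > 3e$. In view of~\eqref{eq:zhai}, it is enough to check that
\[
\frac{e-2}{2(e-3)} \le \frac{m - e}{m - 1}.
\]
For $e \ge 6$, the left side is at most $2/3$ and the right side exceeds $2/3$. For $e = 5$, the inequality says $m \ge 17$.
\end{proof}

\begin{thm}\label{t:equality}
A flag numerical semigroup satisfies $c = en$ if and only if $e = 2$ or it is generated by $m, qm+1, \dots, qm+m-1$ for some $q \ge 1$.
\end{thm}

\begin{proof}
By (E1), we need only rule out $c = en$ with $4 \le e < m$. Suppose this occurs. Run the proof of Theorem~\ref{t:main} with $\rho = 2$ at the point $x$ corresponding to $S$. Then every instance of Lemma~\ref{l:wall}(b) is an equality, and $D(a) = s(a) - 1$ for every $a \ne 0$. By~\eqref{eq:supply} and~\eqref{eq:count}, this gives:
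\begin{enumerate}[(i)]
\item $s(a) \le 2$ for all $a \in A$;
\item if $s(a) = 2$ and $a_i = 0$, then $\sum_{j \notin J(a,i)} a_j = 1$.
\end{enumerate}
If $y$ is an $i$-top with $y_i = 0$, its corner $z$ has $z_i = 1$ and $z \ne \eps_i$. So $J(z) = \{i,j\}$ for some $j \in \supp y$, and the equality case of Lemma~\ref{l:wall}(b) gives:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item if moreover $\ell(y) > 0$, then $y + \eps_k \in U(i,z)$ for every $k \notin \{i,j\}$.
\end{enumerate}

We first show that every point of $A$ has coordinate sum at most $2$. Let $y \in A$ have $s(y) = 2$, and choose $i \notin \supp y$, which is possible as $d \ge 3$. By~(i), $y$ is an $i$-top. Write $\supp y = \{j,k\}$ with $J(y,i) = \{i,j\}$. If $\ell(y) > 0$, then $y + \eps_k$ lies in the same wall by~(iii). Its $k$th coordinate is at least $2$, contradicting~(ii). So $\ell(y) = 0$, and $y$ is maximal in $A$ by Lemma~\ref{l:carry}. Consequently every point with support $\{j,k\}$ equals $\eps_j + \eps_k$.

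Next suppose $3\eps_j \in A$, and choose $i, k$ so that $i, j, k$ are distinct. Then $2\eps_j$ is an $i$-top with $\ell(2\eps_j) > 0$. By~(iii) we get $2\eps_j + \eps_k \in A$, which was just excluded. This proves the claim.

Now form a graph on $\{1, \dots, d\}$ by joining distinct $j$ and $k$ when $\eps_j + \eps_k \in A$. It has no triangle: otherwise some $\eps_i + \eps_j + \eps_k$ would either lie in $A$, contradicting~(i), or be a corner involving three generators. By~(iii), a vertex $j$ with $\ell(\eps_j) > 0$ is joined to all but at most one of the other vertices. Such a $j$ exists, because $m > e$. Its neighbors $k$ also have $\ell(\eps_k) > 0$, and no two of them are joined. So $j$ has at most two neighbors, and $d \le 4$.

Therefore $m = |A| \le \binom{d+2}{2} \le 15$, contradicting (E2).
\end{proof}

The bound~\eqref{eq:supply} loses up to one unit per point when $\rho = 3$. The proof of Theorem~\ref{t:main} also allows every carry to occur, so there is room for improvement.

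\begin{prob}\label{prob:three}
Prove Wilf's conjecture for numerical semigroups of width three.
\end{prob}

\section{Flag faces and the Wilf game}
\label{sec:game}

We close by comparing Theorem~\ref{t:main} with the Wilf game \cite[Definition~6.2]{bgow}. The game starts from the formal sum $ex_1 + \dots + ex_{m-1}$, which has $e(m-1)$ summands. A move replaces two summands $x_i + x_{k-i}$ by $x_k$, where $i \prec k$ in the Ap\'ery poset. A winning play must contain at least $m - e$ moves and reach a non-negative score. We will not need the definition of the score.

\begin{prop}\label{p:game}
Let $\sigma$ be the number of $w \in \Ap(S;m)$ with $2w \le c + m - 1$. If $e\sigma < m$, then the Wilf game on the Ap\'ery poset of $S$ cannot be won for any choice of maximal element.
\end{prop}

\begin{proof}
Let $w_i$ be the Ap\'ery element in class $i$, and call a summand $x_i$ \emph{heavy} if $2w_i > c + m - 1$. Initially there are $e(m - \sigma)$ heavy summands. In any move we have $w_i + w_{k-i} = w_k \le c + m - 1$. So a move uses at most one heavy summand, and if it uses one, it also produces one. Hence the number of heavy summands never decreases.

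After $m - e$ moves, exactly $e(m-1) - (m-e) = (e-1)m$ summands would remain. This requires $e(m - \sigma) \le (e-1)m$, that is, $m \le e\sigma$.
\end{proof}

\begin{cor}\label{c:game}
The Wilf game cannot be won on the Ap\'ery poset of $S_{8,3}$. For each $k \ge 3$, the same is true of $S_{b,k}$ for all sufficiently large $b$. Every numerical semigroup with one of these Ap\'ery posets satisfies Wilf's conjecture.
\end{cor}

\begin{proof}
In Example~\ref{e:digits} we have $c + m - 1 < (k+1)m$. So an Ap\'ery element counted by $\sigma$ has a residue with at most $k/2$ nonzero digits, and
\[
e\sigma \le \bigl(k(b-1) + 1\bigr) \sum_{j \le k/2} \binom{k}{j}(b-1)^j.
\]
For $(b,k) = (8,3)$ the right side is $22^2 = 484 < 512 = m$. In general it is a polynomial in $b$ of degree $\lfloor k/2 \rfloor + 1 < k$, while $m = b^k$. So Proposition~\ref{p:game} applies. The last assertion follows from Corollary~\ref{c:all}, since being flag depends only on the Ap\'ery poset.
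\end{proof}

\end{document}
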